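\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\title{Sharp Centerpoint Constants and Uniqueness of the\\ Busemann Median on Hadamard Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

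\begin{document}
\maketitle

\begin{abstract}
We determine, on every Hadamard manifold, the sharp relation between the maximal horospherical depth of a measure and the dimension of its Busemann median. Jiang, Chang and Mostajeran proved that in dimension $d$ the maximal depth is at least $1/(d+1)$, and that the median of a regular measure is unique when the curvature is strictly negative. Call a finite family of horoballs a \emph{book} if they have a common point while their interiors form a minimal family with empty intersection. We prove that the infimum of the maximal depth, over regular measures whose median has dimension at least $k$, equals $1/N_k$, where $N_k\le d+1-k$ is the size of the largest book whose intersection has dimension at least $k$. If there is no such book, there is no such measure. The only exception to the formula is $k=d-1$ on manifolds that split off a Euclidean plane. Consequently, all regular measures have a unique median if and only if every book meets in a single point or the manifold is $\R^2$. We also show that the depth is strictly quasi-concave for all regular measures exactly when there is no flat half-strip, and that a generic density has a unique median on every Hadamard manifold.
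\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Euclidean picture}

Tukey's halfspace depth \cite{Tukey} ranks a point of $\R^d$ by the least mass of a closed halfspace containing it. Its maximizers form the Tukey median, and their depth is at least $1/(d+1)$ \cite{Rado}. More is true for a measure that vanishes on hyperplanes and has connected support. By the ray basis theorem \cite{DG,RR,LN}, the halfspaces of least mass through a median cover $\R^d$. If the median has dimension $k$, then $d+1-k$ of them suffice, so the maximal depth is at least $1/(d+1-k)$. The centerpoint bound and the uniqueness of the median are therefore linked. For instance, a well-behaved measure whose maximal depth is close to $1/(d+1)$ has a unique median \cite[Section 2.2]{MP}.

Uniqueness itself depends on the dimension. Refining a result of Small \cite{Small}, Laketa and Nagy \cite[Corollary 7]{LN} showed that for such measures the median has dimension at most $d-2$ when $d\ge2$. It is thus unique in the plane. They also report that uniqueness can fail for $d>2$.

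\subsection{The manifold problem and related work}

Jiang, Chang and Mostajeran \cite{JCM} extended Tukey depth to a $d$-dimensional Hadamard manifold $X$ by means of the Busemann functions $B_\xi$, $\xi\in\partial X$. Their \emph{horospherical depth} is
\begin{equation}\label{eq:depth}
D(z;\PP)=\inf_{\xi\in\partial X}\PP(H^+_{\xi,z}),\qquad H^+_{\xi,z}=\{x\in X:B_\xi(x)\ge B_\xi(z)\}.
\end{equation}
Its maximum is denoted by $D_*(\PP)$, and its set of maximizers $\mu_*(\PP)$ is the \emph{Busemann median}. Their centerpoint theorem gives $D_*(\PP)\ge1/(d+1)$ \cite[Theorem 5.4]{JCM}. Their uniqueness theorem \cite[Theorem 6.5]{JCM} concerns measures whose Busemann projections are atomless and have connected support; we call these measures \emph{regular}. It states that under strictly negative curvature their depth is strictly quasi-concave and their median is a point. The first open problem in \cite[Section 10.3]{JCM} asks when uniqueness holds in the presence of flats, and conjectures that strictly negative curvature is not needed.

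Earlier centerpoint theorems in nonpositive curvature were deduced from Helly's theorem, by Fletcher, Moeller, Phillips and Venkatasubramanian \cite{FMPV} for horoballs in the space of positive-definite matrices and by Rusciano \cite{Rus} for tangent halfspaces. Helly numbers also govern the recent centerpoint theorems for depth based on translates of a convex body \cite{MN} and for anchored metric depth \cite{LP}. These bounds do not involve the size of the median.

\subsection{Books of horoballs}

We show that both questions are decided by one kind of configuration. Suppose that $n$ closed horoballs have a common point, that their interiors do not, and that any $n-1$ of the interiors do. We call them an \emph{$n$-book}, and we call their intersection its \emph{spine}. The name reflects the geometry: $n$ flat half-strips are attached along each geodesic segment of the spine. The spine of a $2$-book is the cross-section of the set of geodesics parallel to a given one. Put
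\begin{align*}
N_k(X)&=\max\{n:\ X\text{ has an $n$-book whose spine has dimension at least }k\},\\
c_k(X)&=\inf\{D_*(\PP):\ \PP\text{ is regular and }\dim\mu_*(\PP)\ge k\},
\end{align*}
with $\max\varnothing=0$ and $\inf\varnothing=1/0=\infty$. The first quantity is purely geometric and the second is statistical.

\subsection{Main contributions and scope}

Throughout, $X$ is a Hadamard manifold of dimension $d\ge2$. No symmetry, analyticity or lower curvature bound is assumed.

First, Theorem \ref{thm:main} states that
\[
c_k(X)=1/N_k(X)\qquad(0\le k\le d),
\]
except that $c_{d-1}(X)=\infty$ when $X$ splits off a Euclidean plane. Since $N_k(X)\le d+1-k$, this refines the centerpoint bound for regular measures, with the best constant for each manifold and each $k$.

Second, the case $k=1$ gives a necessary and sufficient condition on $X$ for uniqueness (Theorem \ref{thm:unique}). We also give a necessary and sufficient condition for strict quasi-concavity (Theorem \ref{thm:sqc}). The two conditions differ, and both are strictly weaker than negative curvature. Apart from uniqueness in $\R^2$, the atomlessness assumption of \cite{JCM} is not needed for either conclusion.

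Third, on every $X$ the median is unique for a generic density (Proposition \ref{prop:generic}).

The inequality $c_k\ge1/N_k$ adapts the Euclidean ray basis argument. Most of the work goes into the reverse inequality, where a measure must be built from a book although $B_\xi$ is only known to be continuous in $\xi$. Table \ref{tab:scope} compares the results with those of \cite{JCM}.

\begin{table}[ht]
\centering\small
\caption{Scope of the main results, for regular measures.}\label{tab:scope}
\begin{tabular}{lll}
\toprule
Conclusion & In \cite{JCM} & Here\\
\midrule
Maximal depth & $\ge1/(d+1)$ & $\ge1/N_k(X)$ if $\dim\mu_*\ge k$; sharp\\
Unique median & if the curvature is negative & iff $N_1(X)=0$ or $X=\R^2$\\
Strict quasi-concavity & if the curvature is negative & iff $X$ has no flat half-strip\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Organization}

Section \ref{sec:background} fixes the background. Section \ref{sec:books} relates books to medians, and Section \ref{sec:main} states the sharp centerpoint theorem. Section \ref{sec:unique} treats strict quasi-concavity and uniqueness. Section \ref{sec:examples} gives examples, and Section \ref{sec:discussion} lists what remains open. The proofs are in the appendices.

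\section{Busemann functions, parallel sets, and depth}\label{sec:background}

\subsection{Geometric facts}

We normalize $B_\xi(o)=0$ at an origin $o$, whose choice does not affect \eqref{eq:depth}. A \emph{horoball} is a set $\{B_\xi\le t\}$, and its boundary $\{B_\xi=t\}$ is a \emph{horosphere}. We use four standard facts.

\smallskip\noindent\textbf{G1} (\cite[Chapter II.8]{BH}, \cite{HI}). Each $B_\xi$ is convex and $C^2$, and $-\nabla B_\xi(x)$ is the unit vector at $x$ pointing to $\xi$. Both $B_\xi(x)$ and $\nabla B_\xi(x)$ are jointly continuous, and $\xi\mapsto\nabla B_\xi(x)$ is a homeomorphism from $\partial X$ onto the unit sphere of $T_xX$. In particular,
\begin{equation}\label{eq:convex}
B_\xi(\exp_xv)\ge B_\xi(x)+\langle\nabla B_\xi(x),v\rangle .
\end{equation}

\noindent\textbf{G2} (\cite[Section 1]{CG}). A nonempty closed convex set $C$ is the closure of a connected totally geodesic submanifold $C^\circ$, its relative interior. We write $\dim C=\dim C^\circ$ and $T_mC=T_mC^\circ$. If $m\in C^\circ$ and $z\in C$, then $[m,z)\subset C^\circ$. Hence a complete geodesic in $C$ that meets $C^\circ$ lies in $C^\circ$.

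\smallskip\noindent\textbf{G3} (\cite[II.9.5, II.9.8, II.9.13]{BH}). The angular metric $\angle(\xi,\eta)=\sup_x\angle_x(\xi,\eta)$ is lower semicontinuous for the cone topology of $\partial X$. As $x$ moves along a ray to $\xi$, the angle $\angle_x(\xi,\eta)$ is nondecreasing and tends to $\angle(\xi,\eta)$. Points at angular distance less than $\pi$ are joined by a geodesic of this metric. All topological notions on $\partial X$ below refer to the cone topology.

\smallskip\noindent\textbf{G4} (\cite[II.2.14]{BH}). The union $\Pi(\gamma)$ of the geodesics parallel to a complete geodesic $\gamma$ is its \emph{parallel set}. It is closed and convex, and it splits isometrically as $\R\times Z$.

\smallskip
Let $b_\pm$ be the Busemann functions of the two ends of $\gamma$, normalized to vanish at $\gamma(0)$. The convex function $b_++b_-$ is minimal exactly where the two gradients are opposite. Therefore
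\begin{equation}\label{eq:parallel}
b_++b_-\ge0,\qquad \Pi(\gamma)=\{b_++b_-=0\},\qquad Z=\{b_+\le0\}\cap\{b_-\le0\},
\end{equation}
where $Z$ is identified with the cross-section through $\gamma(0)$.

A \emph{flat strip} or \emph{flat half-strip} is an isometrically embedded copy of $[0,a]\times\R$ or of $[0,a]\times[0,\infty)$, with $a>0$. We say that $X$ \emph{splits off a plane} if it is isometric to a product $\R^2\times Y$, where $Y$ may be a point.

\subsection{Depth and nondegeneracy assumptions}

We use the following from \cite[Theorems 5.4, 5.6 and 7.1, Corollary 5.5]{JCM}. For every Borel probability measure $\PP$, the median is nonempty and $D_*(\PP)>0$. The regions $\DD^\alpha(\PP)=\{z:D(z;\PP)\ge\alpha\}$ are compact and convex for $\alpha>0$. Finally, $|D(z;\PP)-D(z;\QQ)|\le\|\PP-\QQ\|_{\mathrm{TV}}$.

\begin{assumption}\label{A1}
Every horosphere has $\PP$-measure zero.
\end{assumption}

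\begin{assumption}\label{A2}
Each projection $(B_\xi)_\#\PP$ has connected support.
\end{assumption}

These are the two assumptions of \cite{JCM}, and $\PP$ is \emph{regular} if it satisfies both. Measures with connected support satisfy Assumption \ref{A2}. Measures with a positive density with respect to volume are regular.

\section{Books and the median}\label{sec:books}

\begin{definition}
Let $n\ge2$ and $b_i=B_{\xi_i}-t_i$ for $1\le i\le n$. The horoballs $\{b_i\le0\}$ form an \emph{$n$-book} if their intersection $Z$, the \emph{spine}, is nonempty, the sets $\{b_i<0\}$ have no common point, and any $n-1$ of the latter sets have a common point.
\end{definition}

A book can be recognized at any one point of its spine.

\begin{proposition}\label{prop:book}
Let $z$ lie in all the horoballs $\{b_i\le0\}$. They form a book if and only if $b_i(z)=0$ for all $i$ and the vectors $\nabla b_i(z)$ are the vertices of an $(n-1)$-simplex with $0$ in its relative interior. In that case the sets $\{b_i\ge0\}$ cover $X$, every $b_i$ vanishes on $Z$, and $n+\dim Z\le d+1$.
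\end{proposition}

Thus $N_0(X)=d+1$, $N_d(X)=0$ and $N_k(X)\le d+1-k$. The $2$-books are exactly the pairs of horoballs in \eqref{eq:parallel}. The next statement supplies the flat half-strips attached to a spine.

\begin{proposition}\label{prop:strip}
The function $B_\xi$ is constant on a nontrivial segment $[x,y]$ if and only if $[x,y]$ is the base of a flat half-strip whose rays end at $\xi$.
\end{proposition}

The horospherical form of the ray basis theorem reads as follows.

\begin{theorem}\label{thm:spine}
If $\PP$ satisfies Assumption \ref{A2}, then $\mu_*(\PP)$ lies in the spine of a book. If $\PP$ is regular, the book can be chosen with $\PP(b_i\ge0)=D_*(\PP)$ for $1\le i\le n$, and hence $D_*(\PP)\ge1/n$.
\end{theorem}

\section{The sharp centerpoint theorem}\label{sec:main}

\subsection{The exact constants}

\begin{theorem}[Sharp centerpoint constants]\label{thm:main}
Let $X$ be a Hadamard manifold of dimension $d\ge2$, and let $0\le k\le d$. If $k=d-1$ and $X$ splits off a plane, then $c_k(X)=\infty$. In every other case,
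\[
c_k(X)=\frac1{N_k(X)} .
\]
The same holds if the infimum defining $c_k(X)$ is restricted to measures with a positive density.
\end{theorem}

In particular, every regular measure satisfies
\[
D_*(\PP)\ge\frac1{d+1-\dim\mu_*(\PP)},
\]
and the constant $1/(d+1)$ is optimal on each Hadamard manifold. The theorem also gives the largest dimension of the median of a regular measure. It is $d-2$ if $X$ splits off a plane, and otherwise it is the largest dimension of a spine.

\subsection{From books to measures}

The upper bound on $c_k(X)$ comes from a converse to Theorem \ref{thm:spine}. Its third case will be used for strict quasi-concavity.

\begin{theorem}[Realization]\label{thm:realize}
Consider $n$ horoballs centered at $\xi_1,\dots,\xi_n$ and a set $Z$, in one of the following situations.
\begin{enumerate}
\item[(a)] $n\ge3$, and the horoballs form a book with spine $Z$.
\item[(b)] $n=2$, the horoballs form a book with spine $Z$, the parallel set $\R\times Z$ is not properly contained in another parallel set, and $X$ does not split off a plane.
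\item[(c)] $n=1$, and $Z$ is a nontrivial segment in the bounding horosphere.
\end{enumerate}
Then there is a compact convex set $K\subset Z$ with $\dim K=\dim Z$ and the following property. For each $\varepsilon>0$ there are a probability measure $\PP$ with positive density and a number $0<\alpha\le1/n+\varepsilon$ such that
\[
D(z;\PP)=\PP(H^+_{\xi_i,z})=\alpha\qquad(z\in K,\ 1\le i\le n).
\]
In cases (a) and (b), $D_*(\PP)=\alpha$ and $K\subset\mu_*(\PP)$.
\end{theorem}

\begin{proof}[Proof sketch]
We need a measure for which no direction cuts off less mass beyond $K$ than the directions $\xi_i$ do. A minimax argument and a summation over scales reduce this to finding a sequence of measures that has a definite excess in each fixed direction $\xi\ne\xi_i$. In cases (a) and (c), such measures are placed close to $Z$.

In case (b) a local construction cannot suffice, since the conclusion fails in $\R^2$. We divide the directions into two classes, according to whether $\angle(\xi,\xi_1)+\angle(\xi,\xi_2)-\pi$ is small compared with $\min_i\angle(\xi,\xi_i)$. When it is not small, points reached from far along the geodesic joining $\xi_1$ to $\xi_2$ provide the excess. When it is small, duality shows that the excess can be obtained unless $X$ splits off a plane. Appendix \ref{app:main} contains the full proof.
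\end{proof}

\section{Strict quasi-concavity and uniqueness}\label{sec:unique}

As in \cite{JCM}, the depth is called \emph{strictly quasi-concave} if $D(z;\PP)>\min\{D(x;\PP),D(y;\PP)\}$ whenever $x\ne y$ have positive depth and $z$ lies strictly between them.

\begin{theorem}[Strict quasi-concavity]\label{thm:sqc}
The following are equivalent.
\begin{enumerate}
\item $X$ contains no flat half-strip.
\item The depth is strictly quasi-concave for every $\PP$ satisfying Assumption \ref{A2}.
\item The depth is strictly quasi-concave for every $\PP$ with a positive density.
\end{enumerate}
\end{theorem}

Negative curvature excludes flat half-strips, so this contains \cite[Theorem 6.5]{JCM} and removes Assumption \ref{A1} from it. Uniqueness requires less. Note that $N_1(X)=0$ means that every spine is a single point.

\begin{theorem}[Uniqueness]\label{thm:unique}
\leavevmode
\begin{enumerate}
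\item Every regular measure on $X$ has a unique Busemann median if and only if $N_1(X)=0$ or $X$ is isometric to $\R^2$. The same holds for measures with a positive density.
\item Every measure satisfying Assumption \ref{A2} has a unique Busemann median if and only if $N_1(X)=0$.
\end{enumerate}
\end{theorem}

Assumption \ref{A2} cannot be dropped on any $X$, because the median of the uniform measure on two points contains the segment joining them. On the other hand, uniqueness for generic measures, anticipated for higher-rank symmetric spaces in \cite[Section 10.2]{JCM}, holds in the following sense with no condition on $X$.

\begin{proposition}[Generic uniqueness]\label{prop:generic}
In the space of absolutely continuous probability measures on $X$, with the total variation metric, those with a unique Busemann median form a dense $G_\delta$ set.
\end{proposition}

\section{Examples}\label{sec:examples}

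\subsection{Surfaces, analytic manifolds, and symmetric spaces}

\begin{corollary}\label{cor:classes}
\leavevmode
\begin{enumerate}
\item On a Hadamard surface, all regular measures have a unique median if and only if the surface is flat or has no flat strip.
\item If $X$ is real-analytic, all regular measures have a unique median if and only if $X=\R^2$ or $X$ contains no flat plane.
\item If $X$ is a symmetric space with $T_oX=\mathfrak p$, then $N_k(X)$ is the maximum of $1+\dim L$ over all orthogonal pairs of subspaces $L,L'\subset\mathfrak p$ with $L\ne0$, $\dim L'=k$ and $[L,L']=0$.
\end{enumerate}
\end{corollary}

\begin{example}[Model spaces]
For Tukey depth, $c_k(\R^d)=1/(d+1-k)$ for $0\le k\le d-2$. The manifold of positive-definite $p\times p$ matrices, $p\ge2$, splits off a line but no plane, so it has $c_{d-1}=1/2$. For matrices of determinant one, $\mathfrak p$ consists of the traceless symmetric matrices. The largest centralizer of a nonzero element of $\mathfrak p$ has dimension $p(p-1)/2$, so the largest dimension of the median of a regular measure is $p(p-1)/2-1$. For $p=3$, where $d=5$, this gives $(c_0,c_1,c_2,c_3)=(1/6,1/3,1/2,\infty)$.
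\end{example}

\subsection{Half-strips, books, and strips}

A flat strip yields a book with a nontrivial spine, and such a book yields a flat half-strip. Neither implication can be reversed.

\begin{example}[Uniqueness without strict quasi-concavity]
Let $A\subset\R^2$ be the union of the closed unit disc and a closed sector of angle less than $\pi$ at the origin. Let $\kappa\le0$ be smooth and vanish exactly on $A$. In polar coordinates, solve $f_{rr}=-\kappa f$ with $f=0$ and $f_r=1$ at $r=0$. Then $dr^2+f^2d\vartheta^2$ is a Hadamard metric of curvature $\kappa$ that is Euclidean on $A$. It has flat half-strips. It has no flat strip, since $A$ contains no line. So regular measures have unique medians, although strict quasi-concavity fails for some of them.
\end{example}

\begin{example}[Non-uniqueness without a flat strip]\label{ex:tripod}
Let $A$ be the union of three rays of the hyperbolic plane $(\mathbb H^2,g_0)$ that leave one point at angles $2\pi/3$. Choose a smooth function $\phi$ with bounded $C^2$ norm that vanishes exactly on $A$. Let $f_1$ be smooth and compactly supported, with $f_1(z)=z^2$ on $[-2,2]$. Let $f_2$ be smooth, with $f_2=0$ on $[-1,1]$ and $f_2''>0$ elsewhere. For small $\varepsilon>0$, the metric
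\[
e^{2u}g_0+dz^2,\qquad u(x,z)=\varepsilon\phi(x)^2f_1(z)+f_2(z),
\]
makes $\mathbb H^2\times\R$ a Hadamard manifold with no flat strip and with $N_1=3$. Hence it carries positive densities whose median is a nontrivial segment, and $c_1=1/3$.
\end{example}

\section{Discussion}\label{sec:discussion}

\subsection{The role of flats}

In \cite[Section 10.2]{JCM} the dividing line for uniqueness is expected to be the presence of flats. Corollary \ref{cor:classes} confirms this for analytic manifolds other than $\R^2$. For smooth metrics, Example \ref{ex:tripod} shows that even excluding flat strips is not enough, and the correct condition is $N_1(X)=0$. For an individual regular measure, Theorem \ref{thm:spine} shows that only the books formed by its directions of least mass matter.

\subsection{Open problems}

\noindent\textbf{Smooth densities.} The densities in Theorem \ref{thm:realize} are positive, but the construction does not make them bounded or continuous. We do not know whether Theorem \ref{thm:main} remains true on every $X$ when only smooth positive densities are allowed.

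\smallskip\noindent\textbf{The shape of the median.} We realize a small full-dimensional piece of a spine as part of a median. It remains to describe which convex sets are equal to the median of a regular measure.

\appendix

\section{Useful lemmas}

The first lemma is a standard form of the minimax principle.

\begin{lemma}\label{lem:minimax}
Let $\mathcal F$ be a nonempty family of bounded lower semicontinuous functions on a compact metric space $A$. Either some finite convex combination of them is positive everywhere on $A$, or there is a probability measure $\nu$ on $A$ with $\int F\,d\nu\le0$ for all $F\in\mathcal F$.
\end{lemma}

\begin{proof}
Consider the convex set of continuous functions that lie below some convex combination. If the first alternative fails, this set misses the open cone of positive functions. The Hahn--Banach and Riesz theorems give a probability measure $\nu$ whose integral is nonpositive on the set. Each $F\in\mathcal F$ is an increasing limit of continuous functions, so $\int F\,d\nu\le0$.
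\end{proof}

We also use the injectivity of the hemispherical transform on odd measures \cite{Rubin}: a finite measure on the unit sphere of a Euclidean space that gives equal mass to almost every pair of opposite open hemispheres is invariant under $v\mapsto-v$. Indeed, the kernel $\operatorname{sign}\langle u,v\rangle$ multiplies each odd spherical harmonic by a nonzero constant.

\begin{lemma}\label{lem:symmetry}
Take the origin at $m$, write $v_\xi=\nabla B_\xi(m)$, and define $\xi^*$ by $v_{\xi^*}=-v_\xi$. Let $V\subset T_mX$ be a subspace, and let $U$ be an open subset of $V$ containing a positive multiple of almost every $v\in V$. Let $\nu$ be a finite measure on $\{\xi:v_\xi\in V\}$, of total mass $|\nu|$, such that
\[
\nu\{\xi:B_\xi(\exp_mv)>0\}\le|\nu|/2\qquad(v\in U).
\]
If $\eta\in\supp\nu$, then $\eta^*\in\supp\nu$, and $B_\eta=B_{\eta^*}=0$ on $\exp_m(U\cap v_\eta^\perp)$.
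\end{lemma}

\begin{proof}
By Fubini's theorem, $\nu\{\langle v_\xi,v\rangle=0\}=0$ for almost every $v\in V$. By \eqref{eq:convex} and the hypothesis, for almost every $v$ both sets $\{\pm\langle v_\xi,v\rangle>0\}$ have mass at most $|\nu|/2$. So they have mass exactly $|\nu|/2$, and $\nu$ is invariant under $\xi\mapsto\xi^*$.

It also follows that, for almost every $v\in U$, the open set
\[
\{\xi:\langle v_\xi,v\rangle<0,\ B_\xi(\exp_mv)>0\}
\]
is null, and therefore misses $\eta$. By continuity, $B_\eta(\exp_mv)\le0$ for all $v\in U\cap v_\eta^\perp$. The reverse inequality is \eqref{eq:convex}. The same argument applies to $\eta^*$.
\end{proof}

For $0<\alpha<1$ let $t_\xi=\max\{t:\PP(B_\xi\ge t)\ge\alpha\}$. Then $D(z;\PP)\ge\alpha$ if and only if $B_\xi(z)\le t_\xi$ for every $\xi$.

\begin{lemma}\label{lem:quantile}
Under Assumption \ref{A2}, the map $\xi\mapsto t_\xi$ is continuous, and $D(z;\PP)>\alpha$ whenever $B_\xi(z)<t_\xi$ for every $\xi$. For any $\PP$, the equality $D(z;\PP)=1$ forces $\PP=\delta_z$.
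\end{lemma}

\begin{proof}
For $s>0$ we have
\[
\PP(B_\xi>t_\xi-s)>\alpha>\PP(B_\xi\ge t_\xi+s).
\]
The second inequality holds by definition. If the first failed, then $(B_\xi)_\#\PP$ would give no mass to $(t_\xi-s,t_\xi)$ and masses $1-\alpha$ and $\alpha$ to its two sides, contrary to Assumption \ref{A2}. By Fatou's lemma, both inequalities persist when $B_\xi$ is replaced by $B_{\xi'}$ with $\xi'$ near $\xi$. This proves continuity.

If $B_\xi(z)<t_\xi$ for all $\xi$, then the lower semicontinuous function $\xi\mapsto\PP(B_\xi>B_\xi(z))$ exceeds $\alpha$ on the compact space $\partial X$, and so does its minimum. Finally, if $D(z;\PP)=1$, the open sets $\{B_\xi<B_\xi(z)\}$ are null, and countably many of them cover $X\setminus\{z\}$.
\end{proof}

\section{Proofs in Section \ref{sec:books}}

\subsection{Proof of Proposition \ref{prop:book}}

For $J\subset\{1,\dots,n\}$ put $C_J=\conv\{\nabla b_i(z):i\in J,\ b_i(z)=0\}$. If $0\in C_J$, then by \eqref{eq:convex} a convex combination of the $b_i$, $i\in J$, is nonnegative on $X$. The sets $\{b_i<0\}$, $i\in J$, then have no common point. If $0\notin C_J$, some vector $y$ has negative inner product with every element of $C_J$, and $\exp_z(sy)$ is a common point for small $s>0$.

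So the horoballs form a book exactly when $0\in C_J$ for the full index set and for no proper subset. By Carath\'eodory's theorem this is the stated condition. It then holds at every point of $Z$, so each $b_i$ vanishes on $Z$. At a point of $Z^\circ$, the gradients span an $(n-1)$-dimensional space orthogonal to $Z$, whence $n-1+\dim Z\le d$. The covering statement is part of the definition. \qed

\subsection{Proof of Proposition \ref{prop:strip}}

If $B_\xi$ is constant on $[x,y]$, the rays $\gamma_x,\gamma_y$ to $\xi$ are perpendicular to the segment. The function $t\mapsto d(\gamma_x(t),\gamma_y(t))$ is convex and bounded and has derivative zero at $0$, so it is constant. By the first variation formula, the quadrilateral $x,y,\gamma_y(t),\gamma_x(t)$ has angle sum $2\pi$. It therefore spans a flat rectangle \cite[II.2.11]{BH}. The union of these rectangles is a flat half-strip. The converse follows by computing $B_\xi$ inside the half-strip. \qed

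\subsection{Proof of Theorem \ref{thm:spine}}

Put $\alpha=D_*(\PP)>0$. If $\alpha=1$, then $\PP$ is a point mass and its median is a point, which lies in a spine by Proposition \ref{prop:book}. Assume $\alpha<1$, fix $m\in\mu_*(\PP)$, and let $A=\{\xi:B_\xi(m)=t_\xi\}$. This set is compact by Lemma \ref{lem:quantile}.

Suppose that $0\notin\conv\{\nabla B_\xi(m):\xi\in A\}$. Choose $y$ with $\langle\nabla B_\xi(m),y\rangle<0$ on $A$. Then $s\mapsto B_\xi(\exp_msy)$ is strictly decreasing on a fixed small interval $[0,s_0]$ for all $\xi$ in an open neighborhood of $A$. Off that neighborhood, $t_\xi-B_\xi(m)$ has a positive lower bound. Hence for small $s>0$ we have $B_\xi(\exp_msy)<t_\xi$ for all $\xi$. By Lemma \ref{lem:quantile} this point has depth greater than $D_*(\PP)$, which is impossible.

Choose a minimal family $\xi_1,\dots,\xi_n\in A$ whose gradients at $m$ have $0$ in their convex hull. By Proposition \ref{prop:book}, the horoballs $\{B_{\xi_i}\le t_{\xi_i}\}$ form a book, and each contains $\mu_*(\PP)$. Under Assumption \ref{A1}, each set $\{B_{\xi_i}\ge t_{\xi_i}\}$ has mass $\alpha$. These sets cover $X$, so $n\alpha\ge1$. \qed

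\section{Proofs in Section \ref{sec:main}}\label{app:main}

\subsection{Reduction to a pointwise estimate}

We work in the setting of Theorem \ref{thm:realize}. Fix $m\in Z^\circ$ and take it as the origin. The horoballs are then $\{b_i\le0\}$, where $b_i=B_{\xi_i}$ vanishes on $Z$. For a radius $r\in(0,1]$ to be chosen, put
\[
K=Z\cap\overline B(m,r),\qquad h(\xi)=\max_KB_\xi,\qquad E_\xi=\{B_\xi>h(\xi)\},\qquad E_i=E_{\xi_i}=\{b_i>0\}.
\]
Let $\Omega=\partial X\setminus\{\xi_1,\dots,\xi_n\}$ and $\rho(\xi)=\min_i\angle(\xi,\xi_i)$. The function $\rho$ is lower semicontinuous, and positive on $\Omega$. If $i$ attains the minimum, then $|\nabla B_\xi-\nabla b_i|\le\rho(\xi)$ everywhere. Hence
\begin{equation}\label{eq:lip}
B_\xi-b_i\text{ is $\rho(\xi)$-Lipschitz},\qquad 0\le h(\xi)\le r\rho(\xi).
\end{equation}
The open sets $V_i=\{b_i>0\}\cap\bigcap_{j\ne i}\{b_j<0\}$ are nonempty, by Proposition \ref{prop:book} when $n\ge2$.

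Call a probability measure $\sigma$ \emph{balanced} if its support is compact and disjoint from the horospheres $\{b_i=0\}$, and $\sigma(E_1)=\dots=\sigma(E_n)\le1/n$. Its \emph{excess} is
\[
G_\sigma(\xi)=\sigma(E_\xi)-\sigma(E_1).
\]
The excess vanishes near each $\xi_i$. The set $\{(\xi,x):x\in E_\xi\}$ is open, so $\sigma(E_\xi)$ is jointly lower semicontinuous in $\xi$ and $\sigma$, for weak convergence of measures.

\begin{lemma}\label{lem:sum}
Suppose that there are constants $\beta\in[0,1)$ and $c,C>0$, and a sequence of balanced measures $\sigma_T$, such that
\begin{equation}\label{eq:goal}
G_{\sigma_T}\ge-C\rho^\beta\ \text{ for all }T,\qquad \liminf_{T\to\infty}G_{\sigma_T}\ge c\rho^\beta,
\end{equation}
pointwise on $\Omega$. Then the conclusion of Theorem \ref{thm:realize} holds for $K$.
\end{lemma}

\begin{proof}
Put $g=c\rho^\beta/2$ and fix $M>2C/c$.

\medskip\noindent\textbf{Step 1: uniformity on compact sets.}
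Let $\psi$ be upper semicontinuous with compact support in $\Omega$, and $0\le\psi\le g$. We claim that some absolutely continuous balanced measure $\sigma$ satisfies
\begin{equation}\label{eq:uniform}
G_\sigma>\psi\ \text{ on }\supp\psi,\qquad G_\sigma>-Mg\ \text{ on }\Omega .
\end{equation}
Apply Lemma \ref{lem:minimax} to the functions $G_{\sigma_T}-\psi$ on $\supp\psi$. Their lower limit is positive, so Fatou's lemma excludes the second alternative. Thus a finite convex combination $\sigma$ of the $\sigma_T$ satisfies \eqref{eq:uniform}.

Now replace a point $x$ drawn from $\sigma$ by a uniform point of $B(x,s)$. For all small $s$ the new measure is balanced, the masses of the $E_i$ are unchanged, and the excess vanishes on a fixed open neighborhood $N$ of $\{\xi_1,\dots,\xi_n\}$. By joint lower semicontinuity, the strict inequalities \eqref{eq:uniform} persist for small $s$ on the compact sets $\supp\psi$ and $\partial X\setminus N$.

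\medskip\noindent\textbf{Step 2: a background measure.}
By \eqref{eq:lip}, within $B(m,R)$ the symmetric difference of $E_\xi$ and $E_i$ lies in $\{|b_i|\le(R+1)\rho(\xi)\}$. Since $|\nabla b_i|=1$, its volume there is at most $C_R\rho(\xi)$. Sum the measures $\vol|_{B(m,R)}$, $R=1,2,\dots$, with rapidly decreasing positive weights. Add multiples of volume on small balls in the $V_i$ to equalize the masses of the $E_i$, and normalize. This gives a probability measure $\QQ$ with positive density for which
\[
\omega(\xi):=|\QQ(E_\xi)-\QQ(E_1)|\le C'\rho(\xi).
\]
The function $\omega$ is continuous and vanishes at the $\xi_i$. Since $\omega\le(C'\rho)^\beta\omega^{1-\beta}$, we can fix $t\in(0,\varepsilon]$ with $2t\omega\le g\,\omega^{1-\beta}$ on $\Omega$.

\medskip\noindent\textbf{Step 3: summation.}
Choose $q\in(0,1)$ with $q/(1-q)\ge2M$. For $j\ge0$ let $A_j=\{q^{j+1}\le\omega^{1-\beta}\le q^j\}$, a compact subset of $\Omega$. Starting from $\psi_{-1}=G_{-1}=0$, define
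\[
\psi_j=\max\bigl\{\psi_{j-1},\ -G_{j-1}/M,\ 2tq^{-j}\omega\,\mathbf 1_{A_j}\bigr\}.
\]
Let $\sigma^{(j)}$ be given by Step 1 for $\psi_j$, and let $G_j$ be its excess. The recursion is legitimate because each $\psi_j$ is upper semicontinuous, has compact support in $\Omega$, and lies between $0$ and $g$.

We claim that on $\Omega$
\begin{equation}\label{eq:sum}
\sum_{j\ge0}q^jG_j\ge\frac12\sum_{j\ge0}q^j\psi_j\ge t\omega .
\end{equation}
The second inequality holds because the $A_j$ cover $\{\omega>0\}$. For the first, fix $\xi$. If every $\psi_j(\xi)$ vanishes, then every $G_j(\xi)$ is nonnegative. Otherwise let $j_0$ be the first index with $\psi_{j_0}(\xi)>0$. At $\xi$ we have
\[
G_j\ge0\quad(j<j_0-1),\qquad G_{j_0-1}\ge-M\psi_{j_0},\qquad G_j\ge\psi_j\quad(j\ge j_0).
\]
The one possibly negative term is absorbed, since $\sum_{j\ge j_0}q^j\psi_j\ge q^{j_0}\psi_{j_0}/(1-q)\ge2Mq^{j_0-1}\psi_{j_0}$.

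Let $\PP$ be the normalization of $t\QQ+\sum_jq^j\sigma^{(j)}$. It has a positive density. The sets $E_i$ have a common mass $\alpha\in(0,1/n+\varepsilon]$, and \eqref{eq:sum} gives $\PP(E_\xi)\ge\alpha$ for all $\xi$. For $z\in K$ we have $H^+_{\xi,z}\supset E_\xi$, and $H^+_{\xi_i,z}$ differs from $E_i$ by a null set. Hence $D(z;\PP)=\PP(H^+_{\xi_i,z})=\alpha$. In cases (a) and (b), every $x\in X$ has $b_i(x)\ge0$ for some $i$, so $D(x;\PP)\le\alpha$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:realize} in cases (a) and (c)}

We verify \eqref{eq:goal} with $\beta=0$. Its first inequality is then automatic.

\medskip\noindent\textbf{Step 1: a measure on $Z$.}
Let $\Lambda$ be the image under $\exp_m$ of the uniform law on a small ball about $0$ in $T_mZ$, so that $\supp\Lambda\subset Z^\circ$. If $Z$ is a point, $\Lambda=\delta_m$. For $z\in Z^\circ$ and a unit vector $u\in T_zZ$, the $\Lambda$-mass of $\{x:\langle u,\exp_z^{-1}x\rangle>0\}$ is lower semicontinuous in $(z,u)$ and equals $1/2$ at $z=m$. Choose $r$ so small that $K\subset Z^\circ$ and this mass is at least $2/5$ for all $z\in K$.

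Apply \eqref{eq:convex} at a point where $B_\xi$ attains its maximum on $K$. According to whether the gradient of $B_\xi|_{Z^\circ}$ is nonzero or zero there, we obtain
\begin{equation}\label{eq:dichotomy}
\Lambda(E_\xi)\ge2/5\qquad\text{or}\qquad B_\xi\ge h(\xi)\ \text{ on }Z .
\end{equation}

\noindent\textbf{Step 2: case (a).}
For $z\in Z$ put $v_i=\nabla b_i(z)$, let $L_z$ be their span, and let $\lambda_i>0$ be the barycentric coordinates of $0$. The map $y\mapsto(\lambda_i\langle v_i,y\rangle)_i$ is an isomorphism from $L_z$ onto the vectors of $\R^n$ with sum zero. For $i\ne j$, let $e_{ij}\in L_z$ correspond to the vector with entry $1$ in place $i$, entry $-1$ in place $j$, and zeros elsewhere. Put $f_i=\sum_{j\ne i}e_{ij}$. All these objects depend continuously on $z$.

Draw $z$ from $\Lambda$, an ordered pair $i\ne j$ uniformly, and $w$ uniformly from the unit ball of $L_z^\perp\subset T_zX$. Set
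\[
y=w+T^{-1}e_{ij}+T^{-2}f_i .
\]
Then $\langle v_i,y\rangle>0$, and $\langle v_l,y\rangle<0$ for $l\ne i$. By compactness there is $s_T\in(0,1/T]$ such that $\exp_z(s_Ty)$ always lies in a fixed compact subset of $V_i$. Its law $\sigma_T$ is balanced, with $\sigma_T(E_i)=1/n$, and $\sigma_T\to\Lambda$ weakly.

Fix $\xi\in\Omega$. In the first case of \eqref{eq:dichotomy}, $\liminf\sigma_T(E_\xi)\ge2/5$. In the second case, \eqref{eq:convex} shows that $\exp_z(s_Ty)\in E_\xi$ whenever $\langle u,y\rangle>0$, where $u=\nabla B_\xi(z)$. We bound the limiting probability of this event for fixed $z$.

If $u\notin L_z$, the limit is $1/2$. Otherwise write $u=\sum_la_l\lambda_lv_l$. The $a_l$ are not all equal. With $\bar a$ denoting their mean,
\[
\langle u,y\rangle=T^{-1}(a_i-a_j)+nT^{-2}(a_i-\bar a).
\]
For large $T$ this is positive if $a_i>a_j$, or if $a_i=a_j>\bar a$. At least $n$ ordered pairs qualify. Indeed, the graph joining indices with different values is complete multipartite, so it has at least $n$ edges unless it is a star. If it is a star, it has $n-1$ edges and all but one of the $a_l$ coincide. The exceptional value is not the largest, since otherwise $u$ would be one of the $v_l$, whereas $\xi\in\Omega$. So it is the smallest, and as $n\ge3$ there is a further pair with $a_i=a_j>\bar a$. The limiting probability is thus at least $1/(n-1)$ in all cases. By Fatou's lemma,
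\[
\liminf_{T\to\infty}G_{\sigma_T}(\xi)\ge\min\Bigl\{\frac25,\frac1{n-1}\Bigr\}-\frac1n>0 .
\]

\noindent\textbf{Step 3: case (c).}
Use $y=w-T^{-1}v_1$, with $w$ uniform in the unit ball of $v_1^\perp$. For small $s_T$, the measure $\sigma_T$ has compact support in $\{b_1<0\}$, so $\sigma_T(E_1)=0$. For a unit vector $u\ne v_1$, the probability that $\langle u,y\rangle>0$ tends to $1/2$, or to $1$ if $u=-v_1$. As before, \eqref{eq:dichotomy} gives $\liminf G_{\sigma_T}\ge2/5$ on $\Omega$. \qed

\subsection{Directions close to the boundary of a parallel set}

We turn to case (b). Write $\xi_\pm$ for the two centers, $b_\pm$ for their Busemann functions, and $O_\pm=\{b_\pm<0\}$. Let $\gamma$ be the unit-speed geodesic with $\gamma(0)=m$ and $\gamma(\pm\infty)=\xi_\pm$, and put $\Pi=\Pi(\gamma)=\R\times Z$.

For $\xi\in\Omega$ let $\theta(t)=\angle_{\gamma(t)}(\xi,\xi_+)$. By G3 this function is nondecreasing, with limits
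\[
\theta^-=\pi-\angle(\xi,\xi_-)\quad\text{at }-\infty,\qquad\theta^+=\angle(\xi,\xi_+)\quad\text{at }+\infty .
\]
Thus $\rho(\xi)=\min\{\theta^+,\pi-\theta^-\}$. Put $\Delta(\xi)=\theta^+-\theta^-\ge0$. The two extra hypotheses of case (b) are used only in the next lemma.

\begin{lemma}\label{lem:key}
There are $a\in(0,1/4]$ and finitely supported probability measures $\Lambda_\pm$ on $\overline{O_\pm}$ such that every $\xi\in\Omega$ with $\Delta(\xi)\le a\rho(\xi)$ satisfies
\[
\Lambda_+\{B_\xi>a\rho(\xi)\}+\Lambda_-\{B_\xi>a\rho(\xi)\}\ge1+a .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: compactification.}
To $\xi\in\Omega$ attach a triple $(\epsilon,\rho,u)$. Here $\epsilon$ is a sign with $\angle(\xi,\xi_\epsilon)=\rho(\xi)$, the number $\rho$ is $\rho(\xi)$, and $u=(B_\xi-b_\epsilon)/\rho$. By \eqref{eq:lip}, $u$ is $1$-Lipschitz and vanishes at $m$. With locally uniform convergence in the last coordinate, these triples lie in a compact metrizable space. Let $\LL$ be the compact set of their limits along sequences with $\Delta/\rho\to0$.

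For any triple $\ell=(\epsilon,\rho,u)$ put
\[
F_\ell(x)=b_\epsilon(x)/\rho+u(x)\in[-\infty,\infty].
\]
When $\rho=0$, the quotient is read as $+\infty$, $0$ or $-\infty$ according to the sign of $b_\epsilon(x)$. For fixed $x$, the value $F_\ell(x)$ is continuous in $\ell$. For the triple of $\xi$ we have $F_\ell=B_\xi/\rho(\xi)$.

\medskip\noindent\textbf{Step 2: the limits on $\Pi$.}
We claim that each $\ell\in\LL$ has $\rho\le\pi/2$, and that there is a ray in $Z$ from $m$, with endpoint $\zeta$, such that
\begin{equation}\label{eq:limit}
u=\frac{\cos\rho-1}{\rho}\,b_\epsilon+\frac{\sin\rho}{\rho}\,B_\zeta\qquad\text{on }\Pi .
\end{equation}
For $\rho=0$ this means $u=B_\zeta$ on $\Pi$.

By symmetry assume $\epsilon=+$, and let $\xi^j$ be a sequence defining $\ell$. Then $\rho_j=\theta_j^+\le\pi-\theta_j^-$, so $\theta_j^-=\rho_j-\Delta_j\in(0,\pi/2]$ for large $j$. In particular $\rho\le\pi/2$. By G3, an angular geodesic of length $\pi-\theta_j^-$ joins $\xi^j$ to $\xi_-$. It contains a point $\zeta_j$ with
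\[
\angle(\zeta_j,\xi_-)=\pi/2,\qquad\angle(\zeta_j,\xi^j)=\pi/2-\theta_j^-,\qquad\text{and hence}\quad\angle(\zeta_j,\xi_+)\le\pi/2+\Delta_j .
\]
At a point of $\Pi$ the gradients of $b_\pm$ are opposite. So there $|\langle\nabla b_+,\nabla B_{\zeta_j}\rangle|\le\Delta_j$, and
\[
\nabla B_{\xi^j}=\cos\vartheta\,\nabla b_++\sin\vartheta\,e
\]
for some $\vartheta\in[\theta_j^-,\theta_j^+]$ and some unit vector $e\perp\nabla b_+$. Taking the inner product with $\nabla B_{\zeta_j}$ gives
\[
\sin\theta_j^-\le\Delta_j+\sin\vartheta\,\langle e,\nabla B_{\zeta_j}\rangle .
\]
Since $\sin\vartheta\le\sin\theta_j^-+\Delta_j$ and $\Delta_j=o(\sin\theta_j^-)$, we get $e-\nabla B_{\zeta_j}\to0$ uniformly on $\Pi$. Therefore
\[
\nabla B_{\xi^j}=\cos\rho_j\,\nabla b_++\sin\rho_j\,\nabla B_{\zeta_j}+o(\rho_j)\qquad\text{uniformly on }\Pi .
\]
Integrate along segments from $m$, and pass to a subsequence with $\zeta_j\to\zeta$. This gives \eqref{eq:limit}. By lower semicontinuity, $\angle(\zeta,\xi_\pm)\le\pi/2$. So both $b_\pm$ are nonincreasing along the ray from $m$ to $\zeta$, and by \eqref{eq:parallel} the ray stays in $Z$.

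The point $\zeta=\zeta(\ell)$ is determined by \eqref{eq:limit}. The map $\ell\mapsto\zeta(\ell)$ has closed graph, so it is continuous. If $\rho>0$, then $\rho F_\ell=B_\eta$ on $X$, where $\eta=\eta(\ell)=\lim\xi^j$ is likewise continuous in $\ell$. By \eqref{eq:limit}, the ray from $m$ to $\eta$ lies in the flat half-plane spanned by $\gamma$ and $\zeta$, and it is not parallel to $\gamma$.

\medskip\noindent\textbf{Step 3: duality.}
Apply Lemma \ref{lem:minimax} on $\LL$ to the functions
\[
\ell\mapsto\mathbf 1\{F_\ell(x_+)>0\}+\mathbf 1\{F_\ell(x_-)>0\}-1,\qquad x_\pm\in\overline{O_\pm}.
\]
In the first alternative, which includes the case $\LL=\varnothing$, we get finitely supported $\Lambda_\pm$ with $\Lambda_+\{F_\ell>0\}+\Lambda_-\{F_\ell>0\}>1$ on $\LL$. These measures satisfy the lemma for small $a$. Otherwise, counterexamples for $a=1/j$ would accumulate at some $\ell\in\LL$ for which this sum is at most $1$.

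It remains to exclude the second alternative. Suppose that $\nu$ is a probability measure on $\LL$ such that $\Psi(x)=\nu\{\ell:F_\ell(x)>0\}$ satisfies
\begin{equation}\label{eq:dual}
\Psi(x_+)+\Psi(x_-)\le1\qquad(x_\pm\in\overline{O_\pm}).
\end{equation}

\noindent\textbf{Step 4: $\Pi$ splits off a plane.}
Take $x_+=x_-\in Z$ in \eqref{eq:dual}. By \eqref{eq:limit}, the measure $\zeta_\#\nu$ satisfies the hypothesis of Lemma \ref{lem:symmetry}, with $V=T_mZ$ and $U=\exp_m^{-1}(Z^\circ)$. Let $\ell\in\supp\nu$ and $\zeta=\zeta(\ell)$. Since $\zeta^*\in\supp\zeta_\#\nu$, the geodesic $\gamma'$ through $m$ with ends $\zeta,\zeta^*$ lies in $Z$. As $Z$ is closed and convex, so does each parallel of $\gamma'$ that meets $Z$. Thus
\[
Z'=Z\cap\Pi(\gamma')=\R\times W,\qquad W=Z\cap\{B_\zeta=B_{\zeta^*}=0\}.
\]
By Lemma \ref{lem:symmetry} and \eqref{eq:convex}, $W\cap Z^\circ=\exp_m(U\cap v_\zeta^\perp)$, which is a manifold of dimension $\dim Z-1$. By G2, $Z'\cap Z^\circ=\R\times(W\cap Z^\circ)$. This set is open in $Z^\circ$ by invariance of domain. It is also nonempty and closed in $Z^\circ$, so $Z'=Z$.

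For every $\ell\in\supp\nu$ we thus have a splitting
\begin{equation}\label{eq:split}
\Pi=\R^2\times W,\qquad\text{with $\R^2$ spanned by the directions of $\gamma$ and }\zeta(\ell).
\end{equation}
By hypothesis $\Pi\ne X$, so the topological boundary $\operatorname{Fr}\Pi$ of $\Pi$ in $X$ is nonempty. It equals $\Pi$ if $\dim\Pi<d$, and $\Pi\setminus\Pi^\circ$ otherwise. By G2 it is a union of planes $\R^2\times\{w\}$.

\medskip\noindent\textbf{Step 5: $\nu$ is concentrated on $\{\rho=0\}$.}
Let $\nu'$ be the image under $\eta$ of the restriction of $\nu$ to $\{\rho>0\}$, and put $\Psi'(x)=\nu'\{\eta:B_\eta(x)>0\}$. For $x_\pm\in O_\pm$, a triple with $\rho=0$ makes exactly one of $F_\ell(x_+)$ and $F_\ell(x_-)$ positive. So \eqref{eq:dual} gives $\Psi'(x_+)+\Psi'(x_-)\le|\nu'|$.

No $v_{\eta(\ell)}$ is parallel to $\dot\gamma(0)$. By Fubini's theorem, some $v\perp\dot\gamma(0)$ therefore has $\nu'\{\langle v_\eta,v\rangle>0\}\ge|\nu'|/2$. For $s>0$, the ray from $m$ in the direction $v\pm s\dot\gamma(0)$ enters $O_\pm$. Using \eqref{eq:convex} and letting $s\to0$, we get $\sup_{O_\pm}\Psi'\ge|\nu'|/2$ for both signs. Hence $\Psi'\le|\nu'|/2$ on $O_+\cup O_-$. So Lemma \ref{lem:symmetry} applies to $\nu'$, with $V=T_mX$ and $U=\exp_m^{-1}(O_+\cup O_-)$.

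Suppose that some $\ell\in\supp\nu$ has $\rho>0$, and let $\eta=\eta(\ell)$. The geodesic through $m$ toward $\eta$ lies in the Euclidean factor of \eqref{eq:split}. Its parallel set therefore contains $\Pi$, and equals $\Pi$ by maximality. By Lemma \ref{lem:symmetry} and \eqref{eq:parallel}, the cross-section of this parallel set contains
\[
\Sigma=O_+\cap\exp_m(v_\eta^\perp).
\]
This is a nonempty manifold of dimension $d-1$, because $v_\eta$ is not parallel to $\dot\gamma(0)$. Hence $\dim\Pi=d$, and $m$ is an interior point of $\Pi$.

For the same reason, a plane $\R^2\times\{w\}\subset\operatorname{Fr}\Pi$ contains a point $x=(y,w)$ with $y\perp v_\eta$ and $b_+(x)<0$. Then $x\in\Sigma$, and the geodesic from $m$ through $x$ stays in $\Sigma\subset\Pi$ slightly beyond $x$. By G2, $x$ is an interior point of $\Pi$. This is a contradiction.

\medskip\noindent\textbf{Step 6: the final contradiction.}
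Choose $\ell_0=(\epsilon_0,0,u_0)\in\supp\nu$, and assume by symmetry that $\epsilon_0=+$. Let $x\notin\Pi$ satisfy $b_+(x)=0$. Then $b_-(x)>0$, so by Step 5
\[
\Psi(x)=\nu\{\epsilon=-\}+\nu\{\epsilon=+,\ u(x)>0\}.
\]
On $O_-$ we have $\Psi=\nu\{\epsilon=+\}$. By \eqref{eq:dual}, the open set $\{\epsilon=+,\ u(x)>0\}$ is null, and so $u_0(x)\le0$.

Every $z\in Z\cap\operatorname{Fr}\Pi$ is a limit of such points $x$. To see this, approach $z$ from outside $\Pi$, and slide each point to $\{b_+=0\}$ along its complete geodesic toward $\xi_+$. That geodesic misses $\Pi$, and the displacement tends to zero. By \eqref{eq:limit}, it follows that $B_{\zeta(\ell_0)}=u_0\le0$ on $Z\cap\operatorname{Fr}\Pi$. But by \eqref{eq:split} this set contains a complete geodesic with an end at $\zeta(\ell_0)$, on which $B_{\zeta(\ell_0)}$ is unbounded above.
\end{proof}

\subsection{Proof of Theorem \ref{thm:realize} in case (b)}

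Take $a$ and $\Lambda_\pm$ from Lemma \ref{lem:key}. Put $r=a/2$, and let $R-2$ bound the distance from $m$ to the points of $\supp\Lambda_\pm$. Fix $\beta\in(0,1)$ so small that
\begin{equation}\label{eq:beta}
(1+a)a^\beta>(2R)^\beta .
\end{equation}
Let $\tau\in(0,1/2]$ be random with $\Pr(\tau\le s)=(2s)^\beta$, and put $\tau_T=\max\{\tau,1/T\}$ for $T\ge2$.

We construct two sequences of measures. Each measure is the average of the laws of two random points $x_\pm$ confined to compact subsets of $O_\pm$. By \eqref{eq:parallel}, such a measure is balanced, and its excess is
\[
\tfrac12\bigl[\Pr(x_+\in E_\xi)+\Pr(x_-\in E_\xi)-1\bigr].
\]
The \emph{conditional excess} is the same expression with $\tau$ fixed. It is always at least $-1/2$. Below, $\xi\in\Omega$ is fixed and $\rho=\rho(\xi)$.

\medskip\noindent\textbf{Step 1: the directions with $\Delta\le a\rho$.}
Draw a point from $\Lambda_\pm$ and move it a distance $\tau_T$ toward $\xi_\pm$, to obtain $x_\pm$. Call the resulting measure $\sigma'_T$.

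If $\rho=\angle(\xi,\xi_-)$, then \eqref{eq:lip} and $b_-(x_+)\ge\tau_T$ give $B_\xi(x_+)-h(\xi)\ge\tau_T-R\rho$. The other case is symmetric. So the conditional excess is nonnegative when $\tau_T>R\rho$, and
\begin{equation}\label{eq:near1}
G_{\sigma'_T}\ge-\tfrac12(2R\rho)^\beta\qquad\text{on }\Omega .
\end{equation}
Now suppose that $\Delta\le a\rho$ and $\tau_T\le a\rho/2$. A point with $B_\xi>a\rho$ moves to a point with $B_\xi>a\rho/2\ge h(\xi)$. By Lemma \ref{lem:key}, the conditional excess is at least $a/2$. For large $T$, the event $\tau_T\le a\rho/2$ has probability $(a\rho)^\beta$. Hence
\begin{equation}\label{eq:near2}
\liminf_{T\to\infty}G_{\sigma'_T}\ge\tfrac12\bigl[(1+a)a^\beta-(2R)^\beta\bigr]\rho^\beta\qquad\text{if }\Delta\le a\rho .
\end{equation}
The constant is positive by \eqref{eq:beta}.

\medskip\noindent\textbf{Step 2: points reached from far along $\gamma$.}
Draw $w_\pm$ uniformly from the unit ball of $\dot\gamma(\pm T)^\perp$, independently of $\tau$, and set
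\[
x_\pm=\exp_{\gamma(\pm T)}\Bigl(T\bigl[\mp(1-\tau_T^2)\dot\gamma(\pm T)+\tau_Tw_\pm\bigr]\Bigr).
\]
The distance from $\gamma(\pm T)$ to $x_\pm$ is at most $T(1-\tau_T^2+\tau_T^4)^{1/2}<T$. So $x_\pm$ stays in a compact subset of $O_\pm$. Call the resulting measure $\sigma''_T$.

We have $(B_\xi\circ\gamma)'=-\cos\theta$. Applying \eqref{eq:convex} at $\gamma(T)$ gives
\begin{equation}\label{eq:far}
\frac{B_\xi(x_+)}T\ge-e(T)-\tau_T^2\cos\theta(T)+\tau_T\sin\theta(T)\,S,
\end{equation}
where
\[
e(T)=\frac1T\int_0^T\bigl(\cos\theta(t)-\cos\theta(T)\bigr)\,dt .
\]
Here $S$ is distributed as one coordinate of a uniform point of the unit ball of $\R^{d-1}$. Its law is symmetric, and its distribution function $\Phi$ has a density bounded below by some $\delta_d>0$ on $[-1/2,1/2]$.

Suppose that $\rho=\angle(\xi,\xi_-)\le\tau_T/4$. Then $\theta\ge\pi-\rho$ everywhere, and the right side of \eqref{eq:far} is at least
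\[
-\rho^2/2+\tau_T^2\cos\rho-\tau_T\rho>\tau_T^2/2 .
\]
Since $T\tau_T\ge1$, we get $B_\xi(x_+)>\tau_T/2\ge h(\xi)$. The case $\rho=\angle(\xi,\xi_+)$ is symmetric. So the conditional excess is nonnegative when $\tau_T\ge4\rho$, and
\begin{equation}\label{eq:far1}
G_{\sigma''_T}\ge-\tfrac12(8\rho)^\beta\qquad\text{on }\Omega .
\end{equation}

Now fix $\tau$ and let $T\to\infty$. Then $e(T)\to0$ and $h(\xi)/T\to0$. By \eqref{eq:far}, the conditional probability that $x_+\in E_\xi$ has lower limit at least $1-\Phi(\tau\cot\theta^+)$. Reversing $\gamma$ gives the bound $\Phi(\tau\cot\theta^-)$ for $x_-$. Here $\cot0=+\infty$ and $\cot\pi=-\infty$. By Fatou's lemma,
\begin{equation}\label{eq:far2}
\liminf_{T\to\infty}G_{\sigma''_T}\ge\tfrac12\,\mathbb E\bigl[\Phi(\tau\cot\theta^-)-\Phi(\tau\cot\theta^+)\bigr]\ge0\qquad\text{on }\Omega .
\end{equation}

\noindent\textbf{Step 3: the directions with $\Delta>a\rho$.}
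The interval $J=[\theta^-,\theta^+]\cap[\rho/4,\pi-\rho/4]$ has length at least $\min\{\Delta,\rho/2\}\ge a\rho$. For $\vartheta\in J$ we have $\rho/(2\pi)\le\sin\vartheta\le\rho$. So if $\rho/30\le\tau\le\rho/15$, then on $J$
\[
|\tau\cot\vartheta|\le\frac{2\pi}{15}<\frac12,\qquad\Bigl|\frac d{d\vartheta}\,\tau\cot\vartheta\Bigr|\ge\frac1{30\rho}.
\]
For these $\tau$, the bracket in \eqref{eq:far2} is at least $a\delta_d/30$. They have probability $(2^\beta-1)(\rho/15)^\beta$. Hence there is $c''>0$, independent of $\xi$, with
\begin{equation}\label{eq:far3}
\liminf_{T\to\infty}G_{\sigma''_T}\ge c''\rho^\beta\qquad\text{if }\Delta>a\rho .
\end{equation}

\noindent\textbf{Step 4: mixing.}
Put $\sigma_T=s\sigma'_T+(1-s)\sigma''_T$, where $s\in(0,1)$ satisfies $s(2R)^\beta<(1-s)c''$. The first inequality in \eqref{eq:goal} follows from \eqref{eq:near1} and \eqref{eq:far1}. The second follows from \eqref{eq:near2} and \eqref{eq:far2} when $\Delta\le a\rho$, and from \eqref{eq:near1} and \eqref{eq:far3} when $\Delta>a\rho$. Lemma \ref{lem:sum} completes the proof. \qed

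\subsection{Proof of Theorem \ref{thm:main}}

\textbf{The lower bound.} Let $\PP$ be regular with $\dim\mu_*(\PP)\ge k$. Theorem \ref{thm:spine} gives an $n$-book whose spine has dimension at least $k$, with $D_*(\PP)\ge1/n$. Hence $c_k(X)\ge1/N_k(X)$. This settles the case $N_k(X)=0$.

\medskip\noindent\textbf{The exception.} Let $X=\R^2\times Y$, and suppose that a regular $\PP$ has $\dim\mu_*(\PP)\ge d-1$. Then $D_*(\PP)\ge1/2$, since $N_{d-1}(X)\le2$. Each coordinate of $\R^2$ is a Busemann function, as is its negative. At a point of $\mu_*(\PP)$, each coordinate is therefore a median of its own distribution, and this median is unique by Assumption \ref{A2}. So $\mu_*(\PP)$ lies in one copy of $Y$, which has dimension $d-2$. This is a contradiction.

\medskip\noindent\textbf{The upper bound.} If $N_k(X)\ge3$, apply Theorem \ref{thm:realize}(a) and let $\varepsilon\to0$. Suppose that $N_k(X)=2$ and that we are not in the exceptional case. A product $\R^2\times Y$ has a $3$-book with spine $Y$, so it has $N_k\ge3$ for $k\le d-2$. Hence $X$ does not split off a plane.

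Take a parallel set $\Pi_0$ of dimension at least $k+1$, and a point $m\in\Pi_0$. Every parallel set containing $m$ has the form $\Pi(\gamma_v)$, where $\gamma_v(t)=\exp_m(tv)$ and $|v|=1$. By \eqref{eq:parallel} and G1, the set $\{v:\Pi(\gamma_v)\supset A\}$ is compact for every $A\subset X$. So every chain of parallel sets containing $\Pi_0$ has an upper bound, and Zorn's lemma gives a maximal one. Its cross-section has dimension at least $k$. Theorem \ref{thm:realize}(b) now gives $c_k(X)\le1/2$.

All measures used for the upper bound have a positive density, which proves the last assertion. \qed

\section{Proofs in Sections \ref{sec:unique} and \ref{sec:examples}}

\subsection{Proof of Theorem \ref{thm:sqc}}

Assume (1). Let $x\ne y$ and $\alpha=\min\{D(x;\PP),D(y;\PP)\}>0$. By the last part of Lemma \ref{lem:quantile}, $\alpha<1$. By Proposition \ref{prop:strip}, each convex function $B_\xi$ is nonconstant on $[x,y]$. So at any point $z$ strictly between $x$ and $y$,
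\[
B_\xi(z)<\max\{B_\xi(x),B_\xi(y)\}\le t_\xi .
\]
Lemma \ref{lem:quantile} gives $D(z;\PP)>\alpha$, which proves (2). Clearly (2) implies (3). If (1) fails, Proposition \ref{prop:strip} and Theorem \ref{thm:realize}(c) give a positive density whose depth is a positive constant on a nontrivial segment. So (3) fails. \qed

\subsection{Proof of Theorem \ref{thm:unique}}

Part (1) is Theorem \ref{thm:main} with $k=1$, whose exceptional case is $X=\R^2$. In part (2), sufficiency is Theorem \ref{thm:spine}. Necessity follows from part (1) unless $X=\R^2$.

In $\R^2$, Theorem \ref{thm:realize}(c) gives a measure $\QQ$ with positive density whose depth equals some $\alpha>0$ on a nontrivial segment $[x,y]$. Moreover, a halfplane $H$ bounded by the line through $x$ and $y$ has mass $\alpha$. The measure $\PP=(\delta_x+\delta_y+\QQ)/3$ has full support. For $z\in[x,y]$, every closed halfplane containing $z$ contains $x$ or $y$, so $D(z;\PP)\ge(1+\alpha)/3$. Equality holds, since an arbitrarily small rotation of $H$ about $z$ excludes one of the atoms. Points off the segment have depth at most $1/3$. Thus $\mu_*(\PP)=[x,y]$. \qed

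\subsection{Proof of Proposition \ref{prop:generic}}

The space is complete. By Baire's theorem it suffices to show that $\mathcal U_r=\{\PP:\operatorname{diam}\mu_*(\PP)<r\}$ is open and dense for each $r>0$.

If $\|\PP-\QQ\|_{\mathrm{TV}}\le s$, then $\mu_*(\QQ)\subset\DD^{D_*(\PP)-2s}(\PP)$. For small $s$ these sets are compact, and they decrease to $\mu_*(\PP)$ as $s\downarrow0$. So $\mathcal U_r$ is open.

For density it is enough to approximate a measure $\PP$ with positive density. Fix $\varepsilon\in(0,1)$ and $m\in\mu_*(\PP)$, and take the book from Theorem \ref{thm:spine}. Let $\Sigma$ be the sphere of radius $r/3$ about $m$. For $y\in\Sigma$, some $i$ has $\langle\nabla b_i(m),\exp_m^{-1}y\rangle\ge0$. By G1, a suitable $\xi$ near $\xi_i$ then satisfies
\[
B_\xi(y)>B_\xi(m),\qquad\PP(H^+_{\xi,m})<D_*(\PP)+\varepsilon/2 .
\]
By compactness of $\Sigma$, these directions can be chosen with $B_\xi(y)>B_\xi(m)+s$ for one fixed $s>0$.

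Let $\QQ$ be the image under $\exp_m$ of the uniform law on the ball of radius $s$, and put $\PP'=(1-\varepsilon)\PP+\varepsilon\QQ$. We have $\QQ(H^+_{\xi,y})=0$ for the chosen directions, and $D(m;\QQ)\ge1/2$ by \eqref{eq:convex}. Hence
\[
D(y;\PP')<(1-\varepsilon)D_*(\PP)+\varepsilon/2\le D(m;\PP')\qquad(y\in\Sigma).
\]
The depth region of $\PP'$ at level $D(m;\PP')$ is convex, contains $m$, and misses $\Sigma$. So $\PP'\in\mathcal U_r$. \qed

\subsection{Proof of Corollary \ref{cor:classes}}

(1) On a surface $N_1\le2$, and a $2$-book has a nontrivial spine exactly when its parallel set contains a flat strip. Apply Theorem \ref{thm:unique}.

(2) A flat plane gives $N_1\ge2$. Conversely, if $N_1>0$, then $X$ has a flat half-strip by Propositions \ref{prop:book} and \ref{prop:strip}. Let $L$ be its tangent plane at an inner point $m$. The function $d^2(\exp_mv,\exp_mw)-|v-w|^2$ is analytic on $L\times L$ and vanishes near the origin. So it vanishes identically, and $\exp_mL$ is a flat plane.

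(3) In a symmetric space, two independent vectors of $\mathfrak p$ are tangent to a flat plane exactly when they commute. Given an $n$-book with $\dim Z\ge k$, move a point of $Z^\circ$ to $o$, and let $L$ be the span of the $\nabla b_i(o)$. Then $\dim L=n-1$. By Proposition \ref{prop:strip} and the argument in (2), $L$ is orthogonal to $T_oZ$ and commutes with it. Conversely, given $L$ and $L'$, choose unit vectors forming a simplex in $L$ with $0$ in its interior. By Proposition \ref{prop:book} they are the gradients at $o$ of a book with $n=1+\dim L$. Each $b_i$ vanishes on $\exp_oL'$, so the spine has dimension at least $k$. \qed

\subsection{Verification of Example \ref{ex:tripod}}

The metric is complete because $u$ is bounded below. The surfaces $\{z=\text{const}\}$ have shape operator $u_zI$. By the Gauss, Codazzi and Riccati equations, the curvature operator has the block form
\[
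\begin{pmatrix}K_h&M\\M^\top&K_vI_2\end{pmatrix},
\]
where
\[
K_h=-e^{-2u}(1+\Delta_0u)-u_z^2,\qquad K_v=-u_{zz}-u_z^2,\qquad|M|=e^{-u}|\nabla_0u_z| .
\]
Here $\Delta_0$ and $\nabla_0$ are the Laplacian and gradient of $g_0$.

For small $\varepsilon$ we have $-K_h\ge e^{-2u}/2$ everywhere. For $|z|\le2$,
\[
-K_v\ge2\varepsilon\phi^2+f_2'',\qquad|M|^2\le C\varepsilon^2e^{-2u}\phi^2 .
\]
For $|z|\ge2$ in the support of $f_1$, the quantity $-K_v$ has a positive lower bound independent of small $\varepsilon$, and $|M|^2\le C\varepsilon^2e^{-2u}$. Outside that support, $M=0$ and $K_v<0$. So for small $\varepsilon$ we have $|M|^2\le K_hK_v/2$ everywhere. The sectional curvature is therefore nonpositive, and it is negative off $A\times[-1,1]$.

On $A\times[-1,1]$ both $u$ and $du$ vanish, so the metric and its connection agree there with those of the product. Thus this set consists of three flat half-strips meeting at angles $2\pi/3$ along a common base. Propositions \ref{prop:book} and \ref{prop:strip} give $N_1=3$. A flat strip would lie in $A\times[-1,1]$ and would contain a complete geodesic of the product metric. There is no such geodesic in $A\times[-1,1]$. In particular $N_2=0$, so the median of a regular measure is either a point or a segment. \qed

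\end{document}
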